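\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\bH}{\overline{H}}
\newcommand{\gr}{\chi_{\rm gr}}
\newcommand{\en}{\chi_{\rm en}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[The enhanced Euler characteristic via integer surgeries]{The enhanced Euler characteristic of sutured instanton homology via integer surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Ye showed that the sutured instanton homology of a balanced sutured manifold $(M,\ga)$ splits into summands indexed by $H_1(M;\Z)$, torsion included, so that its Euler characteristic is that of sutured Floer homology. We give a short proof. The theorem amounts to a family of lower bounds on dimensions. We obtain them by comparing two growth rates along the integer surgeries on a single knot: that of the dimension, which the surgery exact triangle bounds from above, and that of the sutured torsion, which is read off from a determinant. The same argument applies to sutured monopole homology.
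\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kronheimer and Mrowka \cite{KM10} associated to a balanced sutured manifold $(M,\ga)$ its sutured instanton homology $SHI(M,\ga)$ and its sutured monopole homology $SHM(M,\ga)$. Both are modelled on Juh\'asz's sutured Floer homology $SFH(M,\ga)$ \cite{Juh06}. Write $H=H_1(M;\Z)$, and let $p\colon H\to\bH=H/{\rm Tors}$ be the quotient map. Spin$^c$ structures give $SFH(M,\ga)$ a relative grading by $H$, and Friedl, Juh\'asz, and Rasmussen \cite{FJR11} identified the resulting Euler characteristic
\[
\tau(M,\ga)=\chi(SFH(M,\ga))\in\Z[H]/\pm H
\]
with a Reidemeister torsion.

In instanton theory, gradings come from the eigenvalues of operators attached to surfaces \cite{Li21,GL23}, so they take values only in $\bH$. Li and Ye \cite{LY23} showed that the corresponding Euler characteristic is $p(\tau(M,\ga))$. Terms of $\tau(M,\ga)$ can cancel under $p$: in \cite[Example 1.4]{LY24}, the sum of the absolute values of the coefficients drops from $9$ to $5$. The main theorem of \cite{LY24} says that the cancelled terms are nevertheless present in $SHI(M,\ga)$. The purpose of this paper is to give a short proof of that theorem.

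\begin{thm}[{Li--Ye \cite[Theorem 1.1]{LY24}}]\label{thm: main}
For every balanced sutured manifold $(M,\ga)$, with $H=H_1(M;\Z)$, there is a (possibly noncanonical) decomposition into $\Z_2$-graded subspaces
\[
SHI(M,\ga)=\bigoplus_{h\in H}SHI(M,\ga,h)
\]
which refines the $\bH$-grading, and whose \textbf{enhanced Euler characteristic} satisfies
\[
\en(SHI(M,\ga)):=\sum_{h\in H}\chi(SHI(M,\ga,h))\cdot h=\chi(SFH(M,\ga))\in\Z[H]/\pm H.
\]
The same is true with $SHM$ in place of $SHI$.
\end{thm}

In particular, $\dim SHI(M,\ga)$ is at least the sum of the absolute values of the coefficients of $\tau(M,\ga)$. For applications of the theorem, see \cite[Sections 1 and 6]{LY24} and \cite{Guo26}.

The proof in \cite{LY24} drills rationally null-homologous arcs out of $M$ until the first homology is free. Two families of bypass triangles, with explicit grading shifts, show that the homology of a highly twisted suture is periodic in its middle gradings. A contact handle map then identifies one period with $SHI(M,\ga)$. To compute the Euler characteristic, the whole construction is repeated in Heegaard Floer theory.

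None of these steps is needed here. Beyond the definitions and the $\bH$-grading, we quote three results: the surgery exact triangle for closed manifolds, the determinant formula of \cite{FJR11}, and the computation modulo torsion in \cite{LY23}. All three are also inputs to the original proof. We use no result of \cite{LY24}.

\begin{rem}
As in \cite{LY24}, the summands depend on choices and their labels are defined up to a global shift. Ours are spanned by vectors of a homogeneous basis, once the dimension bounds that make this possible have been proved. We do not claim that they are the same subspaces as those of Li and Ye. The summand-by-summand comparison of $SHM$ with $SFH$ in \cite[Theorem 1.3]{LY24} is a separate result about their construction and is not treated here.
\end{rem}

\begin{rem}
Several ideas are borrowed. The sutured manifolds in Section \ref{sec: tunnels} are essentially the twisted tangle complements of \cite[Section 3.2]{LY22} and \cite{LY24}. Their description by surgery goes back to Baldwin and Sivek's treatment of contact $2$-handles \cite{BS16}. Reducing to handlebodies by product handles and surgeries is the strategy of \cite{LY23}. Iterating an exact triangle to bound a rank is familiar from the study of L-space surgeries \cite{KMOS07,OS05}. What we add is the observation that this crude bound, set against the growth of the torsion, already recovers the terms lost under $p$.

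The recent preprint \cite{Iso26}, of which we have seen only excerpts, announces an isomorphism between $SHI$ and $SFH$. Its Section 3 also uses twisted sutures in an induction on tunnel number. A graded isomorphism would give Theorem \ref{thm: main} by transporting the spin$^c$ decomposition. That is a much stronger statement, and our argument is independent of it.
\end{rem}

\subsection{Organization and outline of the proof}\quad

Section \ref{sec: homology} collects the background. In Section \ref{sec: tunnels}, we attach a product $1$-handle to $M$ and find a knot whose integer surgeries $M'_n$ all have smaller tunnel number than $M$. The torsion of $M'_n$ maps to an element $\sigma+n\tau$ of $\Z[H]$, where $\tau$ represents $\tau(M,\ga)$ and $\sigma$ is independent of $n$.

In Section \ref{sec: proof}, we prove Theorem \ref{thm: main} by induction on the tunnel number. Let $\norm{\cdot}$ denote the sum of the absolute values of the coefficients. The theorem for $M'_n$ and the exact triangle give
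\[
\norm{\sigma+n\tau}\le\dim SHI(M'_n,\ga')\le\dim SHI(M'_0,\ga')+n\dim SHI(M,\ga).
\]
Taking $n$ large yields $\norm{\tau}\le\dim SHI(M,\ga)$. The same estimate in each $\bH$-grading proves the theorem.

\subsection{Conventions}\quad

All $3$-manifolds are compact, oriented, and connected, as in \cite{LY24}. Singular homology has integer coefficients, and $\bH_1(M)=H_1(M)/{\rm Tors}$. Numbered references follow the arXiv versions where these exist.

Grading groups are abelian and written multiplicatively. A homomorphism and the induced map of group rings have the same name. For $x=\sum c_a\cdot a\in\Z[A]$, put
\[
\norm{x}=\sum|c_a|\quad\text{and}\quad\ep(x)=\sum c_a.
\]
We write $x\doteq y$ if $x=\pm ay$ for some $a\in A$.

An \textbf{$A$-grading} of a finite-dimensional $\Z_2$-graded vector space $V$ is a decomposition $V=\bigoplus_{a\in A}V(a)$ into $\Z_2$-graded subspaces. Its Euler characteristic is $\sum\chi(V(a))\cdot a$. Its \textbf{pushforward} along $\phi\colon A\to B$ is the $B$-grading with $V(b)=\bigoplus_{\phi(a)=b}V(a)$. Pushing forward applies $\phi$ to the Euler characteristic. We say that a grading \textbf{refines} its pushforward.

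\section{Sutured instanton and monopole homology}\label{sec: homology}

In this section, we state the known results that we use. The symbol $SHG$ stands for either $SHI$ over $\mathbb{C}$ or $SHM$ over the mod $2$ Novikov field. The latter is obtained from the theory over $\mathbb{F}_2$ by extending scalars \cite{KM10,BS15}.

\subsection{Gradings and Euler characteristics}\quad

\begin{defn}[\cite{Juh06}]
A \textbf{balanced sutured manifold} $(M,\ga)$ is a $3$-manifold $M$ with nonempty boundary, together with a closed oriented $1$-manifold $\ga\subset\partial M$ that meets every component of $\partial M$ and divides $\partial M$ into surfaces $R_+$ and $R_-$ with $\partial R_+=\ga=-\partial R_-$ and $\chi(R_+)=\chi(R_-)$.
\end{defn}

The last condition is equivalent to $\chi(M,R_-)=0$. A \textbf{closure} $(Y,R)$ of $(M,\ga)$ is formed by gluing a thickened auxiliary surface to $M$ along a neighborhood of $\ga$, and then identifying the two boundary components of the result to a single surface $R$. Choose a $1$-cycle $\omega$ outside the interior of $M$ with $\omega\cdot R=1$. Following \cite{KM10}, $SHI(M,\ga)$ is the generalized $(2g(R)-2,2)$-eigenspace of the operators $(\mu(R),\mu({\rm pt}))$ on the instanton homology $I_*(Y)_\omega$. Likewise, $SHM(M,\ga)$ is the monopole Floer homology of $Y$ in the spin$^c$ structures with $\langle c_1,R\rangle=2g(R)-2$. Both are finite-dimensional and have a relative $\Z_2$-grading, which we lift arbitrarily to an absolute one.

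A properly embedded oriented surface $S\subset M$ is \textbf{admissible} if each component of $\partial S$ meets $\ga$, the intersections are transverse, and $\frac12|S\cap\ga|-\chi(S)$ is even. Every class in $H_2(M,\partial M)$ has an admissible representative. Given admissible surfaces $S_1,\dots,S_r$, one chooses a closure in which they extend to closed surfaces $\bar S_1,\dots,\bar S_r$. This choice involves only $\partial M$, $\ga$, and the curves $\partial S_i$. The eigenvalues of $\frac12\mu(\bar S_i)$, or the numbers $\frac12\langle c_1,\bar S_i\rangle$, then define a $\Z^r$-grading of $SHG(M,\ga)$ \cite{Li21,GL23}.

By \cite[Theorem 1.12 and Proposition 1.14]{GL23}, these gradings come from a single $\bH_1(M)$-grading, well defined up to translation. That is, the grading defined by $S_1,\dots,S_r$ is a translate of its pushforward along $a\mapsto(a\cdot S_1,\dots,a\cdot S_r)$. We call the $\bH_1(M)$-grading the \textbf{surface grading} and denote its Euler characteristic by $\gr$.

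\begin{thm}[{\cite[Theorems 1.2 and 1.13, Proposition 1.16]{LY23}}]\label{thm: mod torsion}
For every balanced sutured manifold $(M,\ga)$, we have
\[
\gr(SHG(M,\ga))\doteq p(\tau(M,\ga))\quad\text{in }\Z[\bH_1(M)].
\]
\end{thm}

We use the sign convention for the surface grading under which this holds. The opposite convention inverts all gradings and does not affect the arguments below. The only other fact that we need about $SFH$ is the following.

\begin{thm}[{\cite[Sections 3 and 4]{FJR11}}]\label{thm: det}
Suppose a balanced sutured manifold $(M,\ga)$ is built from $R_-\times[0,1]$ by attaching $d$ $1$-handles and then $d$ $2$-handles to the top. Let $\widehat M$ be the maximal abelian cover of $M$, and let $\widehat R_-$ be the preimage of $R_-$. Then, in bases given by lifts of the handles,
\[
\tau(M,\ga)\doteq\det\bigl(\partial\colon C_2(\widehat M,\widehat R_-)\to C_1(\widehat M,\widehat R_-)\bigr)\quad\text{in }\Z[H_1(M)].
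\]
\end{thm}

Consequently, for any homomorphism $\phi\colon H_1(M)\to A$, the element $\phi(\tau(M,\ga))$ is the same determinant computed in the $A$-cover defined by $\phi$.

\subsection{Product handles and surgeries}\quad

The two lemmas in this subsection are standard; see \cite[Section 4]{LY23}, and compare \cite[Theorem 1.1]{TY26}. We include proofs in order to keep track of gradings and bundles.

A \textbf{product $1$-handle} is a thickened band $[-1,1]\times b$, attached to the neighborhood $[-1,1]\times\ga\subset\partial M$ by gluing the two ends of $b$ to arcs of $\ga$, compatibly with orientations. The new suture is obtained from $\ga$ by surgery along $\{0\}\times b$. The result is again balanced.

\begin{lem}\label{lem: handle}
Suppose $(M',\ga')$ is obtained from $(M,\ga)$ by attaching a product $1$-handle, and let $\iota$ denote the map on first homology induced by inclusion. Then $\tau(M',\ga')\doteq\iota(\tau(M,\ga))$. Moreover, up to shifts of the gradings, $SHG(M',\ga')$ is isomorphic to $SHG(M,\ga)$ with its surface grading pushed forward along $\iota$.
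\end{lem}

\begin{proof}
The attachment adds a band to $R_-$ and leaves the handles in Theorem \ref{thm: det} unchanged. This gives the first claim.

A closure of $(M',\ga')$ is also a closure of $(M,\ga)$, because the band can be regarded as part of the auxiliary surface (see \cite[proof of Proposition 6.9]{KM10} and \cite[Section 3.2]{BS16}). The group $H_2(M',\partial M')$ is generated by admissible surfaces in $M$ that miss the feet of the handle, together with the cocore of the handle. The former define the same gradings for $M$ and for $M'$. The cocore meets $\ga'$ twice and extends to a torus, so its grading is constant by the adjunction inequality.
\end{proof}

Let $K$ be a framed knot in the interior of $M$, with meridian $m$ and longitude $l$. For $n\in\Z$, let $M_n$ be the result of surgery on $K$ with slope $l+nm$. The boundary is unchanged, so $(M_n,\ga)$ is balanced. Suppose $\phi\colon H_1(M)\to A$ satisfies $\phi([K])=1$. The restriction of $\phi$ to the exterior of $K$ kills both $m$ and $l$, so it extends uniquely to a homomorphism
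\[
\phi_n\colon H_1(M_n)\to A.
\]

\begin{lem}\label{lem: triangle}
Suppose $A$ is free abelian of finite rank and $\phi([K])=1$. Give $V=SHG(M,\ga)$ and $V_n=SHG(M_n,\ga)$ the $A$-gradings obtained by pushing their surface gradings forward along $\phi$ and $\phi_n$. These gradings can be translated so that, for all $n\ge0$ and $a\in A$,
\begin{equation}\label{eq: upper}
\begin{aligned}
\dim V_n(a)&\le\dim V_0(a)+n\dim V(a),\\
|\chi(V_n(a))|&\le|\chi(V_0(a))|+n\,|\chi(V(a))|.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Identify $A$ with $\Z^r$, and represent the coordinates of $\phi$ by admissible surfaces $S_1,\dots,S_r$. Since $K\cdot S_i=0$, we can make $S_i$ disjoint from $K$ by adding tubes along arcs of $K$. This preserves admissibility. The same surfaces then represent the coordinates of $\phi_n$ in $M_n$.

Fix a closure $(Y,R)$ of $(M,\ga)$ in which the $S_i$ extend to closed surfaces $\bar S_i$. Surgery on $K\subset Y$ gives a closure $(Y_n,R)$ of $(M_n,\ga)$ containing the same surfaces $\bar S_i$. Use these surfaces to fix the translations of all the gradings at once.

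The Floer homologies of $Y$, $Y_n$, and $Y_{n+1}$ form an exact triangle; see \cite{Flo90} and \cite[Theorem 2.1]{Sca15} for instantons, and \cite[Theorem 2.4]{KMOS07} for monopoles. Its maps are induced by the surgery cobordisms. They are homogeneous for the $\Z_2$-gradings, and the sum of their degrees is odd (see \cite{Sca15} and \cite[Section 42.3]{KM07}).

In the instanton triangle, the core of the filling torus is added to $\omega$ at one vertex, which may be any of the three. We choose that vertex as follows. Let $E$ be the exterior of $K$ in $Y$. The kernel of $H_1(\partial E;\Z_2)\to H_1(E;\Z_2)$ contains a nonzero class $\kappa$. The three slopes are distinct mod $2$, so we can pick one that differs from $\kappa$. This slope and $\kappa$ span $H_1(\partial E;\Z_2)$, so the core of that filling is null-homologous mod $2$. Adding it to $\omega$ changes neither the Floer homology nor the $\mu$-operators.

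The surfaces $R$ and $\bar S_i$ are disjoint from $K$. Hence the three maps commute with $\mu({\rm pt})$, $\mu(R)$, and $\mu(\bar S_i)$; in the monopole case, they preserve the values of $c_1$ on $R$ and $\bar S_i$. We therefore have, for each $a$, an exact triangle
\[
\cdots\to V(a)\to V_n(a)\to V_{n+1}(a)\to V(a)\to\cdots.
\]
It gives $\dim V_{n+1}(a)\le\dim V_n(a)+\dim V(a)$ and $\chi(V_{n+1}(a))=\pm\chi(V_n(a))\pm\chi(V(a))$. Now \eqref{eq: upper} follows by induction on $n$.
\end{proof}

\section{Surgeries associated to tunnels}\label{sec: tunnels}

In this section, we find a knot whose integer surgeries simplify $M$, and we compute how the torsion depends on the surgery coefficient. Both arguments are purely topological.

\subsection{Removing a tunnel}\quad

\begin{defn}
The \textbf{tunnel number} $t(M)$ of a $3$-manifold with nonempty boundary is the least number of $2$-handles that must be attached to a handlebody to obtain $M$.
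\end{defn}

This number is finite, since $M$ has a handle decomposition with one $0$-handle and no $3$-handles. It does not involve a suture.

\begin{lem}\label{lem: tunnel}
Suppose $(M,\ga)$ is balanced and $t(M)>0$. Then there are a sutured manifold $(M',\ga')$, obtained from $(M,\ga)$ by attaching a product $1$-handle, and a framed knot $K$ in the interior of $M'$, such that
\[
H_1(M')=H_1(M)\times\langle[K]\rangle\quad\text{and}\quad t(M'_n)<t(M)\ \text{ for all }n\in\Z.
\]
\end{lem}

\begin{proof}
Write $M=N\cup(D^2\times I)$, where $t(N)<t(M)$ and $D^2\times I$ is a $2$-handle attached along the annulus $B=\partial D^2\times I$. Every component of $\partial M$ meets $\ga$. After moving this decomposition by an isotopy of $M$, we may thus assume that $D^2\times\partial I$ consists of two small disks centered on $\ga$. Attach a product $1$-handle along these disks to obtain $(M',\ga')$.

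The union of the two handles is a solid torus $U$. We have $M'=N\cup_BU$, and the core of $B$ is a meridian of $U$. Let $K$ be the core of $U$, with any framing. It runs once over the $1$-handle, which gives the splitting of $H_1(M')$.

An integer surgery on $K$ replaces $U$ by a solid torus whose meridian crosses the core of $B$ once. This solid torus is a product $B\times[0,1]$ with $B=B\times\{0\}$, so gluing it to $N$ only adds a collar along $B$. Hence $M'_n\cong N$.
\end{proof}

\subsection{The torsion of the surgeries}\quad

\begin{lem}\label{lem: linear}
Suppose $K$ is a framed knot in a balanced sutured manifold $(M,\ga)$. Let $\phi\colon H_1(M)\to A$ be a homomorphism to any abelian group, with $\phi([K])=1$. Then there are $\sigma,\tau\in\Z[A]$ such that
\[
\phi(\tau(M,\ga))\doteq\tau\quad\text{and}\quad\phi_n(\tau(M_n,\ga))\doteq\sigma+n\tau\ \text{ for all }n\in\Z.
\]
\end{lem}

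\begin{proof}
Join $K$ to $R_+$ by an arc, and let $X$ be the exterior of the union of $K$ and this arc. The torus around $K$ contributes a once-punctured torus $P\subset\partial X$, and $m,l$ form a basis of $H_1(P)$. Attaching a $2$-handle to $X$ along a simple closed curve in $P$ gives $M$ if the curve has class $m$, and gives $M_n$ if it has class $l+nm$.

The manifold $X$ is a connected cobordism, relative to the boundary, from $R_-$ to $R_+\#T^2$. It can therefore be built from $R_-\times[0,1]$ using only $1$-handles and $2$-handles. Since $\chi(X,R_-)=\chi(M,R_-)-1=-1$, there are $d$ of the former and $d-1$ of the latter, for some $d\ge1$.

Let $\widehat X$ be the $A$-cover of $X$ defined by $\phi$, and let $\widehat R_-$ be the preimage of $R_-$. Choose lifts of the handles, and let $v_1,\dots,v_{d-1}\in\Z[A]^d$ be the boundaries of the lifted $2$-handles. The map $v\mapsto\det(v_1,\dots,v_{d-1},v)$ descends to a linear map
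\[
H_1(\widehat X,\widehat R_-)=\Z[A]^d/\langle v_1,\dots,v_{d-1}\rangle\longrightarrow\Z[A].
\]
Since $\phi$ is trivial on $H_1(P)$, the inclusion of $P$ lifts to $\widehat X$. Fix one lift. Composing with the map above gives an additive map $D\colon H_1(P)\to\Z[A]$.

The last $2$-handle supplies the last column of the matrix in Theorem \ref{thm: det}. Hence
\[
\phi(\tau(M,\ga))\doteq D(m)\quad\text{and}\quad\phi_n(\tau(M_n,\ga))\doteq D(l+nm)=D(l)+nD(m).
\]
Take $\sigma=D(l)$ and $\tau=D(m)$.
\end{proof}

\begin{exmp}
Let $M$ be a lens space with a ball removed, let $\ga$ be connected, and write $H=\langle x\mid x^q=1\rangle$. The manifolds $M'_n$ of Lemma \ref{lem: tunnel} are solid tori with two sutures. For large $n$, each suture winds $qn+c$ times along the core, where $c$ is a constant. The torsion is then $1+x+\dots+x^{qn+c-1}$. Its image in $\Z[H]$ grows at each step by $1+x+\dots+x^{q-1}$, which is $\tau(M,\ga)$.
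\end{exmp}

\section{Proof of the main theorem}\label{sec: proof}

In this section, we restate Theorem \ref{thm: main} in terms of dimensions and then prove it. For $x\in\Z[H]$ and $a\in\bH$, let $x_a$ be the sum of the terms of $x$ whose group elements lie in $p^{-1}(a)$. Thus $p(x)=\sum_a\ep(x_a)\cdot a$.

\begin{lem}\label{lem: refine}
Suppose $V$ has an $\bH$-grading and $x\in\Z[H]$. The grading is refined by an $H$-grading with Euler characteristic $x$ if and only if
\[
\dim V(a)\ge\norm{x_a}\quad\text{and}\quad\chi(V(a))=\ep(x_a)\quad\text{for all }a\in\bH.
\]
\end{lem}

\begin{proof}
The conditions are necessary because $\chi$ is additive and $\dim W\ge|\chi(W)|$ for each summand $W$.

Conversely, fix $a$. Let $u$ and $-v$ be the sums of the positive and of the negative coefficients of $x_a$. Choose a basis of $V(a)$ consisting of $e$ even and $o$ odd vectors. The conditions say that $e+o\ge u+v$ and $e-o=u-v$, so $e-u=o-v\ge0$. To each $h\in p^{-1}(a)$, with coefficient $c$ in $x$, allot $|c|$ basis vectors, even if $c>0$ and odd if $c<0$. Equally many even and odd vectors remain; allot them all to any one element of $p^{-1}(a)$. Let $V(h)$ be the span of the vectors allotted to $h$.
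\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
We prove the theorem for $SHG$ by induction on $t(M)$, for all sutures at once. If $t(M)=0$, then $M$ is a handlebody, so $H=\bH$ and the claim is Theorem \ref{thm: mod torsion}.

Suppose $t(M)>0$, and take $(M',\ga')$ and $K$ from Lemma \ref{lem: tunnel}. Let $\phi\colon H_1(M')\to H$ be the identity on $H$ and send $[K]$ to $1$. By Lemmas \ref{lem: handle} and \ref{lem: linear}, there are $\sigma,\tau\in\Z[H]$ such that
\[
\tau(M,\ga)\doteq\tau\quad\text{and}\quad\phi_n(\tau(M'_n,\ga'))\doteq\sigma+n\tau\ \text{ for all }n.
\]
Apply Lemma \ref{lem: triangle} to $K\subset M'$ and the homomorphism $p\circ\phi$. It gives $\bH$-gradings of $V=SHG(M',\ga')$ and $V_n=SHG(M'_n,\ga')$ that satisfy \eqref{eq: upper}. By Lemma \ref{lem: handle}, we may identify $V$ with $SHG(M,\ga)$, equipped with its surface grading. Fix an integer
\[
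n>C:=\norm{\sigma}+\dim V_0.
\]

By the induction hypothesis, the surface grading of $V_n$ is refined by an $H_1(M'_n)$-grading whose Euler characteristic represents $\tau(M'_n,\ga')$. Push this grading forward along $\phi_n$. Since $p\circ\phi_n=(p\circ\phi)_n$, a translate of the resulting $H$-grading refines the $\bH$-grading of $V_n$. The Euler characteristic of that translate is $\pm h(\sigma+n\tau)$ for some $h\in H$. Multiplying both $\sigma$ and $\tau$ by $\pm h$ does not change $C$, so we may assume that it is exactly $\sigma+n\tau$.

Now apply the ``only if'' part of Lemma \ref{lem: refine} to $V_n$, followed by \eqref{eq: upper}. For every $a\in\bH$, we obtain
\begin{align*}
n\norm{\tau_a}-\norm{\sigma}&\le\norm{\sigma_a+n\tau_a}\le\dim V_n(a)\le\dim V_0+n\dim V(a),\\
n\,|\ep(\tau_a)|-\norm{\sigma}&\le|\ep(\sigma_a+n\tau_a)|=|\chi(V_n(a))|\le\dim V_0+n\,|\chi(V(a))|.
\end{align*}
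Thus the integers $\norm{\tau_a}-\dim V(a)$ and $|\ep(\tau_a)|-|\chi(V(a))|$ are at most $C/n<1$. It follows that
\begin{equation}\label{eq: key}
\norm{\tau_a}\le\dim V(a)\quad\text{and}\quad|\ep(\tau_a)|\le|\chi(V(a))|\quad\text{for all }a\in\bH.
\end{equation}

The first inequality is the dimension condition of Lemma \ref{lem: refine}. We use the second to verify the other condition. By Theorem \ref{thm: mod torsion}, we have $\gr(V)=\pm s\cdot p(\tau)$ for some $s\in\bH$. If $p(\tau)=0$, we may take $s=1$. Otherwise, the support $Z$ of $p(\tau)$ is finite and nonempty, and \eqref{eq: key} gives $Z\subset sZ$. Then $s$ permutes $Z$, so it has finite order, and $s=1$ because $\bH$ is torsion-free.

After changing the sign of $\tau$ if necessary, we therefore have $\chi(V(a))=\ep(\tau_a)$ for all $a$, and \eqref{eq: key} still holds. By Lemma \ref{lem: refine}, the surface grading of $SHG(M,\ga)$ is refined by an $H$-grading with Euler characteristic $\tau\doteq\chi(SFH(M,\ga))$. This completes the induction.
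\end{proof}

\begin{thebibliography}{KMOS07}

\bibitem[BS15]{BS15}
J.~A. Baldwin and S.~Sivek, \emph{Naturality in sutured monopole and instanton homology}, J. Differential Geom. \textbf{100} (2015), 395--480.

\bibitem[BS16]{BS16}
J.~A. Baldwin and S.~Sivek, \emph{Instanton Floer homology and contact structures}, Selecta Math. (N.S.) \textbf{22} (2016), 939--978.

\bibitem[FJR11]{FJR11}
S.~Friedl, A.~Juh\'asz, and J.~Rasmussen, \emph{The decategorification of sutured Floer homology}, J. Topol. \textbf{4} (2011), 431--478.

\bibitem[Flo90]{Flo90}
A.~Floer, \emph{Instanton homology, surgery, and knots}, Geometry of low-dimensional manifolds, 1, London Math. Soc. Lecture Note Ser. 150, Cambridge Univ. Press, 1990, 97--114.

\bibitem[GL23]{GL23}
S.~Ghosh and Z.~Li, \emph{Decomposing sutured monopole and instanton Floer homologies}, Selecta Math. (N.S.) \textbf{29} (2023); arXiv:1910.10842.

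\bibitem[Guo26]{Guo26}
Q.~Guo, \emph{Rank-one sutured instanton homology detects homology products}, arXiv:2611.18745.

\bibitem[Iso26]{Iso26}
\emph{Sutured instanton homology is isomorphic to sutured Heegaard Floer homology}, preprint, arXiv:2612.38353.

\bibitem[Juh06]{Juh06}
A.~Juh\'asz, \emph{Holomorphic discs and sutured manifolds}, Algebr. Geom. Topol. \textbf{6} (2006), 1429--1457.

\bibitem[KM07]{KM07}
P.~B. Kronheimer and T.~S. Mrowka, \emph{Monopoles and three-manifolds}, New Math. Monogr. 10, Cambridge Univ. Press, 2007.

\bibitem[KM10]{KM10}
P.~B. Kronheimer and T.~S. Mrowka, \emph{Knots, sutures, and excision}, J. Differential Geom. \textbf{84} (2010), 301--364.

\bibitem[KMOS07]{KMOS07}
P.~B. Kronheimer, T.~S. Mrowka, P.~Ozsv\'ath, and Z.~Szab\'o, \emph{Monopoles and lens space surgeries}, Ann. of Math. (2) \textbf{165} (2007), 457--546.

\bibitem[Li21]{Li21}
Z.~Li, \emph{Knot homologies in monopole and instanton theories via sutures}, J. Symplectic Geom. \textbf{19} (2021), 1339--1420.

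\bibitem[LY22]{LY22}
Z.~Li and F.~Ye, \emph{Instanton Floer homology, sutures, and Heegaard diagrams}, J. Topol. \textbf{15} (2022), 39--107.

\bibitem[LY23]{LY23}
Z.~Li and F.~Ye, \emph{Instanton Floer homology, sutures, and Euler characteristics}, Quantum Topol. \textbf{14} (2023), 201--284; arXiv:2101.05169.

\bibitem[LY24]{LY24}
Z.~Li and F.~Ye, \emph{An enhanced Euler characteristic of sutured instanton homology}, Int. Math. Res. Not. IMRN (2024), no.~4, 2873--2936; arXiv:2107.10490.

\bibitem[OS05]{OS05}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology \textbf{44} (2005), 1281--1300.

\bibitem[Sca15]{Sca15}
C.~Scaduto, \emph{Instantons and odd Khovanov homology}, J. Topol. \textbf{8} (2015), 744--810.

\bibitem[TY26]{TY26}
L.~Tang and F.~Ye, \emph{Eigendecomposition for instantons via $\infty$-category}, arXiv:2611.30364.

\end{thebibliography}

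\end{document}
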